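\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\mk}{\mathfrak m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Ergodic decomposition and fine structure of the geodesic flow\\ for groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulon proved a Hopf-Tsuji-Sullivan dichotomy for proper actions with a contracting element. In the divergent case it gives ergodicity of the geodesic flow, once horofunctions at bounded distance have been identified. Under the same hypotheses we describe the flow without this identification. It is a compact extension of the reduced flow, and its ergodic components are the fibers of a continuous map. Almost every component is Kolmogorov over a rotation, whether its measure is finite or not. If the measure is finite, the component is the product of this rotation and a Bernoulli flow. We also decide exactly when the reduced flow is Kolmogorov. Two incommensurable translation lengths are enough, but a non-arithmetic length spectrum is not.
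\end{abstract}

\noindent{\footnotesize\textbf{Primary MSC Classification:} 20F65, 20F67, 37A25, 37A35, 37A40, 37D40.}

\tableofcontents

\section{Introduction}

\subsection{Background}
For the Bowen-Margulis measure, the geodesic flow of a hyperbolic manifold is dissipative when the Poincar\'e series converges, and it is conservative and ergodic when the series diverges. This theorem of Hopf, Tsuji and Sullivan has been carried over to Gromov hyperbolic spaces \cite{Kai,BF}, to CAT($-1$) spaces \cite{Rob} and to rank one CAT(0) spaces \cite{Ric,Lin}.

In negative curvature, ergodicity is far from the whole story. A finite Bowen-Margulis measure is mixing if the length spectrum is non-arithmetic, that is, if it generates a dense subgroup of $\R$ \cite{Bab}. It is Bernoulli on closed negatively curved manifolds \cite{OW,Rat} and on closed rank one manifolds \cite{CT}. For smooth flows in dimension three, ergodic measures of maximal positive entropy are Bernoulli up to a rotation factor \cite{LLS}. All these results rely on typical asymptotic orbits converging to each other.

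\subsection{Contracting elements}
Let $G$ act properly by isometries on a proper geodesic space $X$ with base point $o$. We write $|g|=d(o,go)$, and $\ell(g)=\lim |g^n|/n$ for the translation length. An element $h$ is \emph{contracting} if $\ell(h)>0$ and geodesics far enough from $\langle h\rangle o$ have uniformly bounded nearest-point projections on this orbit. Loxodromic isometries of hyperbolic spaces, rank one isometries of CAT(0) spaces and pseudo-Anosov mapping classes are the main examples.

Conformal densities for such actions were introduced by Coulon \cite{CouPS} and Yang \cite{YanCD}, and Coulon \cite{Cou} then proved the Hopf-Tsuji-Sullivan dichotomy. Here asymptotic geodesics need not converge. As a result, his ergodicity statement only concerns sets which cannot distinguish two horofunctions at bounded distance. Some restriction is needed.

\begin{exam}\label{ex:circle}
Let $X=\mathbf H^2\times\R/\Z$ with the sum metric. Let a closed surface group act on the first factor as usual, and on the second through a dense group of rotations. The horoboundary is $\partial\mathbf H^2\times\R/\Z$. The difference of the two circle coordinates is a $G$-invariant function on pairs of boundary points, and no conformal density makes it almost surely constant.
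\end{exam}

This leaves two questions. What are the ergodic components on the whole Borel $\sigma$-algebra? Which properties stronger than ergodicity hold? Two results come close to the second question. L.~Bowen \cite{Bow} showed that the boundary action of a hyperbolic group is never of type $\mathrm{III}_0$. Choi and Kim \cite{CK} proved that the action on horospheres is ergodic, and even uniquely ergodic on its recurrent part, for divergent groups whose \emph{squeezing} elements have non-arithmetic length spectrum. Squeezing is a strengthening of contraction which restores the convergence of geodesics. We answer both questions with no assumption beyond those of \cite{Cou}.

\subsection{Main result}

\paragraph{The full flow.}
The horocompactification $\bar X=X\cup\partial X$ is the closure of the set of cocycles $(x,y)\mapsto d(x,z)-d(y,z)$, $z\in X$, for locally uniform convergence. Put $\gro c{c'}x=\frac12\sup_{z}[c(x,z)+c'(x,z)]$, and let $\partial^2X$ be the set of pairs in $\partial X$ with finite Gromov product. The group acts on $SX=\partial^2X\times\R$ by
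\[
g(c,c',t)=\bigl(gc,\,gc',\,t+c'(g^{-1}o,o)\bigr),
\]
and the geodesic flow $(\phi_t)$ translates the last coordinate. (Our $t$ is the coordinate of \cite{Cou} plus $\gro c{c'}o$.)

A $G$-invariant $\omega$-conformal density is a family $\nu=(\nu_x)_{x\in X}$ of non-zero finite measures on $\partial X$ with $g_*\nu_x=\nu_{gx}$ and $d\nu_x/d\nu_y(c)=e^{-\omega c(x,y)}$. The measures $\mu=e^{2\omega\gro c{c'}o}\nu_o\otimes\nu_o$ and $m=\mu\otimes dt$ are $G$-invariant. The latter induces the Bowen-Margulis measure $m_G$ on the $\sigma$-algebra $\mathfrak L_G$ of all $G$-invariant Borel subsets of $SX$ \cite[\S6.3]{Cou}. In the divergent case it is characterized by $\int\sum_g f\circ g\,dm_G=\int f\,dm$. We call the flow on $(SX,\mathfrak L_G,m_G)$ the \emph{full flow}.

\paragraph{The reduced flow.}
Two points of $\partial X$ are \emph{equivalent} if their difference is bounded. Let $\mathfrak B^+$ be the $\sigma$-algebra of Borel unions of classes, and write $\partial_rX$ for the measure space $(\partial X,\mathfrak B^+,\nu_o)$. Let $e^{-\omega\beta(g,\cdot)}$ be the derivative of $\nu_{g^{-1}o}$ with respect to $\nu_o$ on $\mathfrak B^+$. The \emph{horospherical action} is the action $g(c,t)=(gc,t+\beta(g,c))$ on $\partial_rX\times\R$. In the divergent case, the \emph{reduced flow} is the translation flow on the quotient of $(\partial_rX\times\partial_rX\times\R,\mu\otimes dt)$ by $g(c,c',t)=(gc,gc',t+\beta(g,c'))$. It is the flow singled out in \cite[\S6.2]{Cou}.

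\paragraph{The dichotomy.}
A \emph{rotation flow} is the action of $\R$ on a compact abelian group $\mathcal Z$ given by a continuous homomorphism $\R\to\mathcal Z$ with dense image. A measure preserving flow is \emph{Kolmogorov over $\mathcal Z$} if it has an equivariant map to $\mathcal Z$ and a $\sigma$-finite sub-$\sigma$-algebra $\mathfrak F$ with the following property: the algebras $\phi_t^{-1}\mathfrak F$ decrease with $t$, generate all measurable sets, and intersect in the pull-back of the Borel sets of $\mathcal Z$, modulo null sets. If $\mathcal Z$ is a point, the flow is \emph{Kolmogorov}. A \emph{$K$-extension} of a flow is a flow with a commuting, free, measure preserving action of the compact group $K$, whose quotient is the given flow.

\begin{theo}\label{main}
Let $G$ be a group which is not virtually cyclic, acts properly by isometries on a proper geodesic space $X$, and contains a contracting element. Let $\nu$ be a $G$-invariant $\omega$-conformal density on $\partial X$. If $\sum_g e^{-\omega|g|}$ converges, the full flow is dissipative. If the series diverges, the full flow is conservative, and there are a compact metrizable group $K$ and an ergodic $K$-extension $\Omega$ of the reduced flow such that the following holds.
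\begin{enumerate}
\item\label{m:dec} There is a continuous $G$-invariant map $\Theta$, from a $G$-invariant conull Borel subset of $\partial^2X$ to a compact metric space, whose fibers are the ergodic components of the full flow. Almost every component is isomorphic to $\Omega/M$ for some closed subgroup $M\subset K$. The full flow is ergodic if and only if $G$ is topologically transitive on $\supp\nu_o\times\supp\nu_o$.
\item\label{m:K} For every closed subgroup $M\subset K$, the flow $\Omega/M$ is Kolmogorov over a rotation flow $\mathcal Z_M$.
\item\label{m:B} If $m_G$ is finite, then $\Omega/M$, normalized, is isomorphic to the product of $\mathcal Z_M$ and the Bernoulli flow of entropy $\omega$.
\item\label{m:P} For the reduced flow $\Omega/K$, we have $\mathcal Z_K=\R/P$, where $P=\R$ or $P=r\Z$ with $r>0$. The invariant functions of the horospherical action form an $\R$-space isomorphic to $L^\infty(\R/P)$. Thus the action on $\partial_rX$ is of type $\mathrm{III}_1$ or $\mathrm{III}_{e^{-\omega r}}$.
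\item\label{m:iso} Every measurable equivariant map from $\partial_rX\times\partial_rX$ to a separable metric space with an isometric $G$-action is essentially constant.
\end{enumerate}
\end{theo}

The statements on dissipativity and conservativity are Coulon's. His ergodicity theorem amounts to the ergodicity of $\Omega/K$, or to the case of a trivial action in (\ref{m:iso}). For hyperbolic groups, ergodicity with coefficients is due to Bader and Furman \cite{BF}. The measure $m_G$ is finite for every cocompact action (Remark~\ref{rem:finite}), so (\ref{m:B}) applies to every Cayley graph with a contracting element.

\paragraph{The period.}
In view of \cite{Bab}, one expects $P$ to be the closed group generated by the translation lengths. This is false, and the correct criterion involves a second Poincar\'e series.

\begin{theo}\label{period}
Assume that we are in the divergent case of Theorem~\ref{main}.
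\begin{enumerate}
\item\label{p:series} $P$ is the smallest closed subgroup of $\R$ such that $\sum_{g\,:\,\ell(g)\notin P}e^{-\omega|g|}<\infty$.
\item\label{p:power} Every contracting element $f$ has a non-trivial power whose translation length lies in $P$. If $d(x,f^ny)-n\ell(f)$ converges for all $x,y\in X$, then $\ell(f)\in P$.
\end{enumerate}
Moreover there is a divergent action on a locally finite graph for which $P\subset\Z$, although each number $1/n$ is the translation length of a contracting element.
\end{theo}

In particular, if two contracting elements have incommensurable translation lengths, then the reduced flow is Kolmogorov, and it is Bernoulli when $m_G$ is finite. The convergence in (\ref{p:power}) holds if $f$ translates along a squeezing geodesic, or along a geodesic of a CAT(0) space. Indeed, the triangle inequality through the point of the axis halfway between $x$ and $f^ny$ is then an equality up to $o(1)$. So in these settings a non-arithmetic spectrum does give $P=\R$.

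We do not classify the flow up to isomorphism when $m_G$ is infinite, we obtain no rate of mixing, and we do not address the unique ergodicity studied in \cite{CK}.

\subsection{Strategy}
We first code almost every pair of boundary points by a full shift on a countable alphabet. This requires an exact form of the coarse nesting of shadows. Our cones are a simple variant of the modified projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, and play the role of the cylinders of \cite{Cou}.

The code forgets the position of a horofunction within its class. To recover it, note that all relevant geodesics cross translates of one compact ball $B$. The values of a horofunction on two such translates are related by a min-plus linear operator. These operators need not contract anything, but modulo constants they generate a \emph{compact} semigroup. The group $K$ is a maximal subgroup of its minimal ideal. Words close to the identity of $K$ take the place of converging geodesics.

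The min-plus view of horofunctions goes back to \cite{AGW}. Loss of memory in products of random min-plus matrices was studied in \cite{Mai}, and the use of minimal ideals for random products comes from \cite{Ros}. The ergodic theory follows classical lines: essential values \cite{Sch}, Furstenberg's lifting argument \cite{Fur}, and a coupling in the manner of \cite{OW}.

\section{Groups with a contracting element}

From now on $G$, $X$ and $\nu$ are as in Theorem~\ref{main}.

\paragraph{Projections.}
We recall some standard facts, see \cite[\S2]{Cou}. A contracting element $h$ lies in a maximal virtually cyclic subgroup $E(h)$. The elements of finite order of $E(h)$ which fix both ends form a finite normal subgroup $N(h)$ of $E(h)$. The set $Y=E(h)o$ is a contracting quasi-line with stabilizer $E(h)$. Its translates are called \emph{axes}, and distinct axes have uniformly bounded projections on each other. If two points have distant projections on an axis, then any geodesic joining them passes near both projections and follows the axis in between.

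Let $\mathbb W$ be the set of all axes and all points of $X$, the latter seen as singletons. For an axis $W$ and $Z,Z'\in\mathbb W\setminus\{W\}$ put $d_W(Z,Z')=\diam(\pi_W(Z)\cup\pi_W(Z'))$, where $\pi_W$ is the nearest-point projection. This satisfies the triangle inequality. By the facts above, there are $\theta,\Delta>0$ with the following properties.
\begin{enumerate}
\item[(P1)] $d_W(Z,Z)\le\theta$ and $d_W(x,x')\le d(x,x')+\theta$. Moreover $d(x,y)\ge d(x,p)+d(p,y)-\theta$ for $p\in\pi_W(x)$ and $y\in W$.
\item[(P2)] If $d_W(Z,Z')>\theta$, then $d(Z,W)<d(Z,Z')$.
\item[(P3)] Let $B$ be the closed ball of radius $\theta$ centered at $o$, and let $D\subset X$ be bounded. For all large $n,n'$, if $\pi_Y(x)\subset h^{-n}D$ and $\pi_Y(x')\subset h^{n'}D$, then every geodesic from $x$ to $x'$ meets $B$.
\item[(P4)] An element of $E(h)$ stabilizing two non-empty subsets of $Y$, of diameter at most $2\theta$ and at distance at least $\Delta$, belongs to $N(h)$.
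\end{enumerate}
Applying (P2) to two axes in both orders gives the Behrstock inequality:
\begin{equation}\label{eq:Beh}
d_W(Z,W')>\theta\ \Longrightarrow\ d_{W'}(Z,W)\le\theta .
\end{equation}

The next lemma is a version of \cite[Lemma~6.18]{DGO}.

\begin{lemm}\label{special}
There is a contracting element $h$ such that $N(h)$ is normal in $G$.
\end{lemm}

\begin{proof}
Choose $h$ with $N(h)$ of minimal order, and let $g\notin E(h)$. For large $n$ the element $f=h^ng$ is contracting \cite[\S4]{YanGT}, and $d_Y(f^{-1}Y,fY)>20\theta+\Delta$. We show that $N(f)\subset N(h)$. By minimality the two groups are then equal, so $f$, and hence $g$, normalizes $N(h)$.

By induction and (\ref{eq:Beh}), $f^{\pm j}Y\neq Y$ and $d_Y(f^{\pm1}Y,f^{\pm j}Y)\le\theta$ for all $j\ge1$. So the points $x=f^{-j}o$ and $x'=f^jo$ satisfy $d_Y(x,x')>18\theta+\Delta$, and their distances to $Y$ tend to infinity with $j$. As $f$ normalizes $N(f)$, the diameters of $U=N(f)x$ and $U'=N(f)x'$ do not depend on $j$. By (P2), for large $j$ both sets have projections of diameter at most $\theta$ on $Y$. By invariance, every $W\in N(f)Y$ satisfies $\diam\pi_W(U)\le\theta$ and $d_W(x,x')>16\theta+\Delta$.

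Suppose that $N(f)Y$ contains two axes $W\ne W'$. If $d_W(x,W')\le2\theta$, then $d_W(W',x')>\theta$, so $d_{W'}(W,x')\le\theta$ and $d_{W'}(x,W)>2\theta$. Hence we may assume that $d_W(x,W')>2\theta$. Then (P2) gives $d(z,W)<d(z,W')$ for all $z\in U$. This is impossible, since $U$ is finite and $N(f)$-invariant. Thus $N(f)\subset E(h)$, and we conclude by applying (P4) to $\pi_Y(U)$ and $\pi_Y(U')$.
\end{proof}

We fix such an element $h$ and put $N=N(h)$. Being normal, $N$ stabilizes every axis.

\paragraph{Cones.}
An axis $W$ \emph{hides} $Z\in\mathbb W$ from an axis $Y'$ if $Y',W,Z$ are distinct and $d_W(Y',Z)>4\theta$. In this case join $W$ to $Z$ by an edge. The connected components of the resulting graph on $\mathbb W\setminus\{Y'\}$ are the \emph{cones at $Y'$}. This construction is $G$-equivariant.

\begin{lemm}\label{cone}
The projection on $Y$ of a cone at $Y$ has diameter at most $2\theta$.
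\end{lemm}

\begin{proof}
Let $\mathcal V$ be a finite connected set of at least two vertices, and let $W\in\mathcal V$ be closest to $Y$. We show by induction on the size of $\mathcal V$ that $W$ is an axis and $d_W(Y,Z)>2\theta$ for all $Z\in\mathcal V\setminus\{W\}$. By (\ref{eq:Beh}) this gives $d_Y(W,Z)\le\theta$, and the lemma follows.

Let $\mathcal V'$ be a component of $\mathcal V\setminus\{W\}$. Some $Z_0\in\mathcal V'$ is adjacent to $W$. By (P2), $Z_0$ does not hide $W$, so $W$ is an axis and hides $Z_0$. It is therefore enough to prove that $\diam\pi_W(\mathcal V')\le2\theta$. This is clear if $\mathcal V'=\{Z_0\}$. Otherwise let $W'\in\mathcal V'$ be closest to $Y$. It is an axis by induction, and $d_{W'}(Y,W)\le\theta$ by (P2). For $Z\in\mathcal V'\setminus\{W'\}$, the induction hypothesis now gives $d_{W'}(W,Z)>\theta$, whence $d_W(W',Z)\le\theta$.
\end{proof}

\section{Coding the horoboundary}

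In the rest of the paper the series $\sum_ge^{-\omega|g|}$ diverges. Then $\omega>0$ is the critical exponent. We use the following results of Coulon \cite[\S4.2, \S4.3 and \S6.6]{Cou}.
\begin{enumerate}
\item[(C1)] The action of $G$ on $(\partial X\times\partial X,\nu_o\otimes\nu_o)$ is conservative, and it is ergodic on $\mathfrak B^+\otimes\mathfrak B^+$. Each equivalence class in $\partial X$ is $\nu_o$-null.
\item[(C2)] There are a geodesic line $\gamma$ at finite Hausdorff distance from $Y$, a number $\alpha$, and a conull $G$-invariant set $\Lambda\in\mathfrak B^+$ with the following property. Let $c\in\Lambda$, let $t>0$, and let $U\subset\bar X$ be a closed set missing the class of $c$. Then for some $g\in G$, the points $y=g\gamma(-t)$ and $y'=g\gamma(t)$ satisfy $\gro yc{y'}\le2\alpha$ and $\gro z{y'}y\le2\alpha$ for all $z\in U$.
\end{enumerate}
The closure of an axis meets two classes of $\partial X$. We remove these countably many classes from $\Lambda$.

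\subsection{Markers}

\begin{lemm}\label{infinity}
Let $c\in\Lambda$ and let $W$ be an axis. There is a cone $C_W(c)$ at $W$, containing an axis, such that every cocycle equivalent to $c$ has a neighborhood in $\bar X$ whose intersection with $X$ lies in $C_W(c)$.
\end{lemm}

\begin{proof}
Let $c'$ be equivalent to $c$. Apply (C2) to the closure of $W$, with $t$ much larger than $A=2\alpha+\|c-c'\|_\infty+1$. If $x\in X$ projects on $gY$ near $g\gamma(r)$, then (P1) yields
\[
\gro yx{y'}=\min\{2t,\max\{0,t-r\}\}+O(1),
\]
with an error independent of $t$. Points $x$ close to $c$ or to $c'$ have $\gro yx{y'}\le A$, so $r\ge t-A-O(1)$. Likewise all points of $W$ have $r\le -t+O(1)$. Hence $gY\ne W$, and $gY$ hides from $W$ all points close to $c$ or $c'$.
\end{proof}

From now on we say that $c$ \emph{belongs to} the cone $C_W(c)$. Only countably many cones contain an axis. So we can fix such a cone $C_0$ at $Y$ whose points in $\Lambda$ have positive measure. Put $C^\pm=h^{\pm j}C_0$. We take $j$ so large that (P3) applies to $\pi_Y(C^-)$ and $\pi_Y(C^+)$, and that the three sets $\pi_Y(C^-)$, $\pi_Y(B)$, $\pi_Y(C^+)$ are pairwise at distance more than $10\theta+\Delta$.

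The translates of the triple $\mk=(Y,C^-,C^+)$ are called \emph{markers}. By (P4), the stabilizer of $\mk$ is $N$. A pair of elements of $\mathbb W\cup\Lambda$ \emph{crosses} $g\mk$ if the first belongs to $gC^-$ and the second to $gC^+$. Let
\[
\Gamma=\{g\in G:\ gY\in C^+\text{ and }Y\in gC^-\},
\]
and write $g\mk\prec g'\mk$ if $g^{-1}g'\in\Gamma$.

\begin{lemm}\label{marker}
\begin{enumerate}
\item\label{k:nest} If $g\in\Gamma$, then $gC^+\cup gB\subset C^+$ and $C^-\cup B\subset gC^-$. Hence $\Gamma$ is a semigroup and $\prec$ is a strict partial order.
\item\label{k:order} The markers crossed by a given pair are totally ordered.
\item\label{k:three} If $g_1\mk\prec g_2\mk\prec g_3\mk$, then $\mathbb W=g_1C^+\cup g_3C^-$.
\item\label{k:neck} If $Z\in C^-$ and $Z'\in C^+$ are points or axes, every geodesic from $Z$ to $Z'$ meets $B$. Hence a pair of points of $X$ crosses only finitely many markers.
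\end{enumerate}
\end{lemm}

\begin{proof}
(\ref{k:nest}) If $Z\in gC^+\cup gB$, then $d_{gY}(Y,Z)>10\theta$. So $gY$ hides $Z$ from $Y$, and $Z\in C^+$. The second inclusion is symmetric.

(\ref{k:order}) By Lemma~\ref{infinity} we may assume that the pair $(Z,Z')$ lies in $\mathbb W$. Suppose that it crosses $\mk$ and $g\mk\ne\mk$. Then $gY\ne Y$, since distinct cones at $Y$ are disjoint. As $d_Y(Z,Z')>10\theta$, the axis $Y$ hides $Z$ or $Z'$ from $gY$. In the first case $Y\in gC^-$. Then $gY$ hides $Z'$ from $Y$, so $gY\in C^+$ and $g\in\Gamma$. In the second case we get $g^{-1}\in\Gamma$ in the same way.

(\ref{k:three}) Put $Y_i=g_iY$. We have $Y_2\in g_1C^+\cap g_3C^-$ and $d_{Y_2}(Y_1,Y_3)>10\theta$. So $Y_2$ hides any $Z\ne Y_2$ from $Y_1$ or from $Y_3$.

(\ref{k:neck}) This follows from (P3) and from properness.
\end{proof}

Let $\mathcal S$ be a set of representatives modulo $N$ of those $g\in\Gamma$ for which no marker lies strictly between $\mk$ and $g\mk$. Its elements are \emph{letters}, and non-empty products of letters are \emph{words}. The markers between $\mk$ and $g\mk$ are crossed by $(o,go)$, so they form a finite chain. As $N$ is normal, every $g\in\Gamma$ can be written uniquely as $s_1\cdots s_nz$ with $s_i\in\mathcal S$ and $z\in N$.

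If two words $w,w'$ have the same number of letters and $Z\in wC^+\cap w'C^+$, then $(o,Z)$ crosses $w\mk$ and $w'\mk$, which forces $w=w'$. So the cones $wC^+$ with a given number of letters are pairwise disjoint. The same holds for the cones $w^{-1}C^-$. By (P1) and Lemma~\ref{marker},
\begin{equation}\label{eq:add}
|s|>9\theta\quad(s\in\mathcal S),\qquad |g|+|g'|-2\theta\le|gg'|\le|g|+|g'|\quad(g,g'\in\Gamma).
\end{equation}

\subsection{The symbolic measure}
Let $A^\pm$ be the set of points of $\Lambda$ that belong to $C^\pm$, and let $\mathcal R=A^-\times A^+$. The sets $A^\pm$ are open in $\Lambda$, lie in $\mathfrak B^+$, and have positive measure. Passing to the limit in Lemma~\ref{marker}(\ref{k:neck}), we see that $0\le\gro c{c'}o\le\theta$ on $\mathcal R$. We also get, for $c\in A^\pm$ and every point $x\in C^\mp$,
\begin{equation}\label{eq:LO}
c(x,o)=\min_{y\in B}\,[\,d(x,y)+c(y,o)\,].
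\end{equation}

By (C1), the set $G\mathcal R$ is conull. The set of pairs whose last crossed marker is $\mk$ is disjoint from its translates by $G\setminus N$. It is therefore wandering, hence null, and the same holds for first markers. So the markers crossed by almost every pair $(c^-,c^+)\in\mathcal R$ form a chain $(g_i\mk)_{i\in\Z}$, with $g_0=1$ and $s_i=g_{i-1}^{-1}g_i\in\mathcal S$. We call $\sigma=(s_i)_{i\in\Z}$ the \emph{code} of the pair, $\eta=(s_i)_{i\le0}$ its \emph{past} and $\xi=(s_i)_{i\ge1}$ its \emph{future}. We write $w_n=s_1\cdots s_n$, and $T$ for the shift.

The future begins with a word $w$ if and only if $c^+\in wA^+$. So each letter is locally constant, and $\xi$ only depends on the class of $c^+$. In particular $N$ preserves codes, since it stabilizes every cone that contains an axis. Moreover,
\begin{equation}\label{eq:exhaust}
\text{every $x\in X$ lies in $w_nC^-$ for all large $n$.}
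\end{equation}
Otherwise $x\in w_nC^+$ for all $n$ by Lemma~\ref{marker}(\ref{k:three}), and $(o,x)$ crosses infinitely many markers. By (\ref{eq:LO}) and (\ref{eq:exhaust}), two cocycles with the same future differ by at most $4\theta$. Thus $\xi$ determines the class of $c^+$. By Lusin's separation theorem, $\xi$ generates the trace of $\mathfrak B^+$ on $A^+$ modulo null sets. Symmetric statements hold for $\eta$ and $c^-$.

Let $\bp$ be the law of $\sigma$ under the normalized restriction of $\mu$ to $\mathcal R$, and let $\bp^-$, $\bp^+$ be the laws of $\eta$, $\xi$. The sign $\asymp$ means equality up to a uniform multiplicative constant.

\begin{prop}\label{gibbs}
The measure $\bp$ is $T$-invariant and $\bp\asymp\bp^-\otimes\bp^+$. For every word $w$ and every Borel set $E$ of futures,
\begin{equation}\label{eq:gibbs}
\bp^+(wE)\asymp e^{-\omega|w|}\,\bp^+(E).
\end{equation}
Consequently, the sum of $e^{-\omega|w|}$ over all words with $n$ letters is $\asymp1$. The same sum over those words which do not contain a given word $u$ decays exponentially with $n$.
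\end{prop}

\begin{proof}
The shift is induced by the almost everywhere defined bijection $(c^-,c^+)\mapsto s_1^{-1}(c^-,c^+)$ of $\mathcal R$. This map is given piecewise by elements of $G$, so it preserves $\mu$. On $\mathcal R$ we have $\mu\asymp\nu_o\otimes\nu_o$. As $w^{-1}o\in C^-$, formula (\ref{eq:LO}) gives $c(w^{-1}o,o)=|w|+O(1)$ for $c\in A^+$. Then (\ref{eq:gibbs}) follows by conformality. It shows that, given any initial segment of $\xi$, the next letters spell $u$ with probability bounded below. The last claim follows.
\end{proof}

A one-sided sequence is \emph{rich} if every word occurs in it infinitely often. Let $\Sigma^-$ and $\Sigma^+$ be the sets of rich pasts and rich futures. By Proposition~\ref{gibbs} and stationarity, $\Sigma=\Sigma^-\times\Sigma^+$ has full measure. Let $\mathcal R_*\subset\mathcal R$ be the set of pairs with code in $\Sigma$. Then $\mathcal G=G\mathcal R_*$ is conull, and $\mathcal G\cap\mathcal R=\mathcal R_*$.

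\subsection{Gluing}
For $g\in G$ and words $v,v'$, the product $vgv'$ lies in $\Gamma$ exactly when
\[
\text{(a)}\quad (vg)^{-1}Y\in v'C^-\qquad\text{and}\qquad\text{(b)}\quad gv'Y\in v^{-1}C^+ .
\]
The next statement refines the extension lemma of \cite{YanSCC}.

\begin{lemm}\label{glue}
\begin{enumerate}
\item\label{g:prefix} Let $g\in G$ and $n\ge3$. For fixed $v$, the words $v'$ with $n$ letters for which {\rm(a)} fails share their first $n-2$ letters. For fixed $v'$, the words $v$ with $n$ letters for which {\rm(b)} fails share their last $n-2$ letters.
\item\label{g:finite} There is a finite set $F$ of words such that, for every $g\in G$, some $v,v'\in F$ satisfy $vgv'\in\Gamma$. In particular $\mathcal S\cup N$ generates $G$.
\item\label{g:power} If $f$ is contracting, there are $v,v'\in F$ such that $vf^nv'\in\Gamma$ for all large $n$.
\end{enumerate}
\end{lemm}

\begin{proof}
(\ref{g:prefix}) If (a) fails, Lemma~\ref{marker}(\ref{k:three}) gives $(vg)^{-1}Y\in v''C^+$, where $v''$ is the prefix of $v'$ with $n-2$ letters. These cones are pairwise disjoint. The other case is symmetric.

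(\ref{g:finite}) Classes are null, so there are at least two letters. Take distinct two-letter words $v_1,v_2,v_3$, and put $F=\{v_1^5,v_2^5,v_3^5\}$. Among the nine pairs $(v,v')$, at most three violate (a) and at most three violate (b).

(\ref{g:power}) Fix $v$ and put $Z_n=f^{-n}v^{-1}Y$. Suppose that (a) fails infinitely often both for $v'=v_i^5$ and for $v'=v_j^5$, with $i\neq j$. By Lemma~\ref{marker}(\ref{k:three}), there are arbitrarily large $n,n'$ with $Z_n\in v_i^3C^+$ and $Z_{n'}\in v_j^3C^+$. Then $Z_{n'}\notin v_iC^+$, so $Z_{n'}\in v_i^3C^-$. Hence geodesics from $f^{-n'}v^{-1}o$ to $f^{-n}v^{-1}o$ meet $v_i^3B$. This is absurd: as $f$ is contracting, they leave every compact set when $n,n'\to\infty$. So for each $v$, at most one $v'\in F$ violates (a) infinitely often. We argue symmetrically for (b) and count as before.
\end{proof}

\section{The structure group}

\subsection{Kernels}
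A \emph{kernel} is a function $k\colon B\times B\to\R$ which is $1$-Lipschitz in each variable. Kernels can be multiplied, and they act on both sides on $1$-Lipschitz functions $B\to\R$:
\begin{gather*}
kk'(x,z)=\min_y\,[k(x,y)+k'(y,z)],\\
k\varphi(x)=\min_y\,[k(x,y)+\varphi(y)],\qquad \psi k(y)=\min_x\,[\psi(x)+k(x,y)].
\end{gather*}
These operations are associative, commute with the addition of constants, and are $1$-Lipschitz in each argument for the uniform norm. We have
\begin{equation}\label{eq:oo}
k(o,o)+k'(o,o)-2\theta\le kk'(o,o)\le k(o,o)+k'(o,o).
\end{equation}
Hence $\ell(k)=\lim k^n(o,o)/n$ exists and lies in $[k(o,o)-2\theta,\,k(o,o)]$. The function $\ell$ is $1$-Lipschitz, and satisfies $\ell(kk')=\ell(k'k)$ and $\ell(k+t)=\ell(k)+t$.

For $g\in\Gamma$ put $k_g(x,y)=d(x,gy)$. By Lemma~\ref{marker}, geodesics from $B$ to $gg'B$ meet $gB$. So $k_gk_{g'}=k_{gg'}$, and $\ell(k_g)=\ell(g)$. Let $\mathcal M$ be the closure of the set of kernels $k_w+t$, where $w$ is a word and $t\in\R$.

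\begin{lemm}
There is an idempotent $e\in\mathcal M$ such that $\hK=e\mathcal Me$ is a group. The uniform distance on $\hK$ is bi-invariant, and $\ell$ is a homomorphism on $\hK$ with compact kernel $K$. Thus $\hK=K\times\R$, where $t\in\R$ stands for $e+t$.
\end{lemm}

\begin{proof}
By the Arzel\`a-Ascoli theorem, $\mathcal M/\R$ is a compact topological semigroup. Any such semigroup $\mathcal N$ has an idempotent $\bar e$, in its minimal ideal, for which $\bar e\mathcal N\bar e$ is a compact group \cite[Chapter~1]{BJM}. If $e_0$ lifts $\bar e$, then $e_0e_0=e_0+t$ for some $t$, and $e=e_0-t$ is idempotent. Now $e\mathcal Me$ is a group, because it is one modulo constants. Translations do not expand distances and are invertible, so they are isometries.

The map $k\mapsto\int[kk'(o,o)-k'(o,o)]\,dk'$, where we integrate over the compact group $\hK/\R$, is a homomorphism by invariance of the Haar measure. It is within $2\theta$ of $k(o,o)$, so it equals $\ell$.
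\end{proof}

For $\epsilon>0$, an \emph{$\epsilon$-word} is a word $u$ such that $\|k_u-t_u-e\|\le\epsilon$ for some $t_u\in\R$. Such words exist, since $e\in\mathcal M$.

Put $\rho(w)=ek_we$, and let $L\subset\hK$ be the closed subgroup generated by the $\rho(w)$. The subgroup $L\R$ is dense and $\R$ is central. So $L$ is normal, and $\R$ has dense image in $\mathcal Z=\hK/L$. As $\ell$ is proper on $\hK$, the group $P=\ell(L)$ is closed. It is non-zero, since $\ell(\rho(w))=|w|+O(1)$ by (\ref{eq:oo}). Hence $\mathcal Z$ is a compact abelian group, and $P$ is $\R$ or $r\Z$ with $r>0$.

\subsection{Frames}
For $k\in\mathcal M$ put $p(k)=ke\,(eke)^{-1}\in\mathcal M$. The map $p$ is $2$-Lipschitz and ignores additive constants. Directly from the definition,
\[
ep(k)=e,\qquad p(k)e=p(k),\qquad p(k)ke=ke,\qquad p(kek')=p(k).
\]
The last identity shows that $\|p(k_{wuw'})-p(k_w)\|\le2\epsilon$ for every $\epsilon$-word $u$ and all words $w,w'$. Therefore the limit
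\[
p_\xi=\lim_{n\to\infty}p(k_{w_n})
\]
exists for every $\xi\in\Sigma^+$, and it is continuous in $\xi$.

\begin{lemm}\label{frame}
Let $\xi\in\Sigma^+$ and let $\varphi$ be a $1$-Lipschitz function on $B$. If $\varphi$ lies in the image of $k_{w_n}$ for every $n$, then $\varphi=p_\xi\varphi=p_\xi e\varphi$.
\end{lemm}

\begin{proof}
Choose $n$ such that $\xi$ begins with $w_nu$ for an $\epsilon$-word $u$. Then $\varphi$ is $\epsilon$-close to a function $k_{w_n}e\varphi'$, which is fixed by $p(k_{w_n})$. As $\|p_\xi-p(k_{w_n})\|\le2\epsilon$, we get $\|\varphi-p_\xi\varphi\|\le4\epsilon$.
\end{proof}

Define $\kappa(w,\xi)=ek_wp_\xi\in\hK$. It is the limit of $\rho(ww_n)\rho(w_n)^{-1}$, so it lies in $L$. Passing to the limit in $k_wp(k)=p(k_wk)\,ek_wp(k)$ gives
\begin{equation}\label{eq:cocycle}
k_wp_\xi=p_{w\xi}\,\kappa(w,\xi),\qquad\text{hence}\qquad \kappa(ww',\xi)=\kappa(w,w'\xi)\,\kappa(w',\xi).
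\end{equation}
By (\ref{eq:oo}), both $e(o,o)$ and $p_\xi(o,o)$ lie in $[0,2\theta]$, and so
\begin{equation}\label{eq:roof}
\bigl|\ell(\kappa(w,\xi))-|w|\bigr|\le6\theta .
\end{equation}
For $\sigma\in\Sigma$ we write $\kappa(\sigma)=\kappa(s_1,T\xi)$. By (\ref{eq:add}), $\ell(\kappa(\sigma))>3\theta$.

Symmetrically, let $q(k)=(eke)^{-1}ek$ and $q_\eta=\lim q(k_{s_{-n}\cdots s_0})$. Then $\psi=\psi eq_\eta$ whenever $\psi$ lies in the image of the right action of each $k_{s_{-n}\cdots s_0}$. The element $\kappa^-(\sigma)=q_\eta k_{s_1}e$ of $L$ only depends on $(s_i)_{i\le1}$. It satisfies $\ell(\kappa^-(\sigma))>3\theta$ and $q_\eta k_{s_1}=\kappa^-(\sigma)q_{\eta s_1}$.

Finally put $b(\sigma)=q_\eta p_\xi$. It is a limit of elements $\rho(w')^{-1}\rho(w'w)\rho(w)^{-1}$, so it lies in $L$. Moreover $\ell\circ b$ is bounded. Computing $q_\eta k_{s_1}p_{T\xi}$ in two ways gives
\begin{equation}\label{eq:b}
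b(\sigma)\kappa(\sigma)=\kappa^-(\sigma)b(T\sigma).
\end{equation}

\subsection{Invariant functions}
The next statement replaces the Hopf argument.

\begin{prop}\label{tail}
Let $\Phi$ be a bounded measurable function on $\Sigma^+\times\hK$ such that, for every word $w$,
\[
\Phi(w\zeta,\kappa(w,\zeta)k)=\Phi(\zeta,k)
\]
almost everywhere for the product of $\bp^+$ and the Haar measure. Then $\Phi$ is almost everywhere a function of $Lk\in\mathcal Z$.
\end{prop}

\begin{proof}
Convolution on the right by a compactly supported continuous function on $\hK$ preserves the hypothesis, and such convolutions approximate $\Phi$. So we may assume that the functions $\Phi_\zeta=\Phi(\zeta,\cdot)$ have a common modulus of continuity. They then lie in a compact metrizable space, for locally uniform convergence. For almost every $\zeta$, the hypothesis holds for all $w$ and all $k$.

By the martingale convergence theorem and (\ref{eq:gibbs}), almost every $\xi$ has the following property: the map $\zeta\mapsto\Phi_{w_n\zeta}$ converges in measure to the constant $\Phi_\xi$. By (\ref{eq:gibbs}) again, so does $\zeta\mapsto\Phi_{w_nw\zeta}$ for every word $w$. Fix such a sequence $\xi$, and pass to a subsequence along which the $K$-component of $\rho(w_n)$ converges to some $a$.

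Let $v$ be a word and $u$ an $\epsilon$-word. We can choose points $\zeta_n$, at which the hypothesis holds, such that $\Phi_{w_nuvu\zeta_n}$ and $\Phi_{w_nuu\zeta_n}$ both tend to $\Phi_\xi$. We have
\[
\Phi_{w_nuvu\zeta_n}(a_nk)=\Phi_{w_nuu\zeta_n}(k),\qquad\text{where}\quad a_n=\kappa(w_nuvu,\zeta_n)\,\kappa(w_nuu,\zeta_n)^{-1}.
\]
Replace each $k_u$ by $e+t_u$ and use $ep_{\zeta_n}=e$. This shows that $\kappa(w_nuvu,\zeta_n)$ is $2\epsilon$-close to $\rho(w_n)\rho(v)+2t_u$, and that $\kappa(w_nuu,\zeta_n)$ is $2\epsilon$-close to $\rho(w_n)+2t_u$. So $a_n$ is $4\epsilon$-close to $\rho(w_n)\rho(v)\rho(w_n)^{-1}$. In the limit, $\Phi_\xi$ is invariant under left translation by an element $4\epsilon$-close to $a\rho(v)a^{-1}$.

As $\epsilon$ and $v$ are arbitrary, $\Phi_\xi$ is invariant under $aLa^{-1}=L$. This holds for almost every $\xi$. Since $\kappa$ takes values in $L$, we get $\Phi_{w\zeta}=\Phi_\zeta$ almost everywhere. Letting $w=w_n$ and $n\to\infty$, we conclude that $\Phi_\zeta=\Phi_\xi$ for almost every $\zeta$.
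\end{proof}

\section{Geodesic flow}

\subsection{The spaces}
Let $\Omega$ be the quotient of $\Sigma\times\hK$ by
\[
\widehat T(\sigma,k)=(T\sigma,\kappa(\sigma)^{-1}k).
\]
A fundamental domain is $\{0\le\ell(k)<\ell(\kappa(\sigma))\}$. The product of $\bp$ and the Haar measure induces a measure $\bm$ on $\Omega$. The group $\hK=K\times\R$ acts on the right and preserves $\bm$. The flow $(\phi_t)$ on $\Omega$ is the action of $\R$. In other words, $\Omega$ is the suspension, with roof $\ell\circ\kappa$, of the skew product induced by $\widehat T$ on $\Sigma\times K$, where we identify $K$ with $\hK/\R$.

\begin{lemm}\label{omega}
The skew product on $\Sigma\times K$ and the flow on $\Omega$ are ergodic. The quotient $\Omega/K$ is isomorphic to the reduced flow.
\end{lemm}

\begin{proof}
An invariant function on $\Sigma^+\times K$ satisfies the hypothesis of Proposition~\ref{tail} and is $\R$-invariant. As $\R$ is dense in $\mathcal Z$, it is constant. The skew product on $\Sigma\times K$ is the natural extension of the one on $\Sigma^+\times K$. So it is ergodic too, and so is its suspension.

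The set $\mathcal R_*$ meets every orbit in $\mathcal G$, and two of its points in the same orbit differ by $N$ and a power of the shift. The group $N$ acts trivially on $\partial_rX$, so $\beta$ vanishes on it. Hence the reduced flow is the quotient of $\Sigma\times\R$ by $(\sigma,t)\mapsto(T\sigma,t-\beta(s_1,T\xi))$. The proof of (\ref{eq:gibbs}) gives $\beta(w,\cdot)=|w|+O(1)$ on $A^+$. By (\ref{eq:roof}), the function
\[
f(\xi)=\limsup_{n\to\infty}\bigl[\beta(w_n,T^n\xi)-\ell(\kappa(w_n,T^n\xi))\bigr]
\]
is bounded. It satisfies
\begin{equation}\label{eq:cohom}
\beta(s_1,T\xi)-\ell(\kappa(\sigma))=f(\xi)-f(T\xi).
\end{equation}
So $(\sigma,t)\mapsto(\sigma,t-f(\xi))$ induces the required isomorphism.
\end{proof}

\subsection{Ergodic decomposition}
Let $F^+$ be the space of functions $e\varphi$, and $F^-$ the space of functions $\psi e$, both modulo constants. They are compact metric spaces, and $K$ acts isometrically on their product by $k(x^-,x^+)=(x^-k^{-1},kx^+)$. Let $\mathcal H$ be the compact space of non-empty subsets of $F^-\times F^+$ with at most $|N|$ points, with the Hausdorff metric. Passing to subsets only serves to deal with $N$.

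\begin{prop}\label{model}
There is a $K$-invariant probability measure $\lambda$ on $\mathcal H$ such that, up to a scaling of the measure, the full flow is isomorphic to the suspension with roof $\ell\circ\kappa$ of
\[
(\sigma,y)\mapsto(T\sigma,\kappa(\sigma)^{-1}y)\quad\text{on}\quad(\Sigma\times\mathcal H,\bp\otimes\lambda).
\]
The $K$-orbit of the coordinate $y$ is a continuous $G$-invariant function $\Theta\colon\mathcal G\to\mathcal H/K$.
\end{prop}

\begin{proof}
For $\bv=(c^-,c^+,t)$ in $\mathcal R_*\times\R$, let $\varphi_\bv$ and $\psi_\bv$ be the restrictions to $B$ of $c^+(\cdot,o)+t$ and $c^-(\cdot,o)$. Put $\bv'=s_1^{-1}\bv$. By (\ref{eq:LO}) we have $\varphi_\bv=k_{s_1}\varphi_{\bv'}$, and $\psi_{\bv'}=\psi_\bv k_{s_1}$ up to a constant. Define
\[
x^+(\bv)=e\varphi_\bv,\qquad x^-(\bv)=\psi_\bv p_\xi .
\]
Lemma~\ref{frame} and its symmetric version give
\begin{equation}\label{eq:recover}
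\varphi_\bv=p_\xi\,x^+(\bv),\qquad \psi_\bv=x^-(\bv)\,b(\sigma)^{-1}q_\eta .
\end{equation}
Together with (\ref{eq:cocycle}), this yields
\begin{equation}\label{eq:equiv}
x^+(\bv)=\kappa(\sigma)\,x^+(\bv'),\qquad x^-(\bv')=x^-(\bv)\,\kappa(\sigma),
\end{equation}
where the second identity holds up to a constant.

The code $\sigma$ and the image $x(\bv)$ of $(x^-(\bv),x^+(\bv))$ in $F^-\times F^+$ determine $(c^-,c^+)$. Indeed, by (\ref{eq:equiv}) and (\ref{eq:recover}) they determine the restrictions of $c^\pm$ to every ball $g_iB$. By (\ref{eq:LO}), (\ref{eq:exhaust}) and its symmetric version, these restrictions determine $c^\pm$.

Put $y(\bv)=\{x(z\bv):z\in N\}\in\mathcal H$. Then $(\sigma,y)$ is a Borel injection of $\mathcal R_*/N$ into $\Sigma\times\mathcal H$. As $N$ is normal, $y(\bv')=\kappa(\sigma)^{-1}y(\bv)$. So the $K$-orbit of $y$ extends to a $G$-invariant function $\Theta$ on $\mathcal G$. The map $y$ is continuous on $\mathcal R_*$, because $\xi$ and $p_\xi$ are. Since $\mathcal R_*$ is open in $\mathcal G$, the function $\Theta$ is continuous.

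We now choose a time coordinate:
\[
\tau(\bv)=\frac1{|N|}\sum_{z\in N}\int_K\bigl(k\,x^+(z\bv)\bigr)(o)\,dk .
\]
It is $N$-invariant, and $\tau(\phi_t\bv)=\tau(\bv)+t$. By (\ref{eq:equiv}), $\tau(\bv')=\tau(\bv)-\ell(\kappa(\sigma))$. Hence every $G$-orbit in $\mathcal G\times\R$ meets the set $\{\bv\in\mathcal R_*\times\R:0\le\tau<\ell\circ\kappa\}$ in exactly one $N$-orbit. On this set $m=\mu\otimes d\tau$. So the full flow is the suspension of the stated skew product, for some invariant probability measure $\int\delta_\sigma\otimes\lambda_\sigma\,d\bp(\sigma)$.

Invariance means that $\lambda_{T\sigma}=\kappa(\sigma)^{-1}\lambda_\sigma$. So the map $(\sigma,k)\mapsto k^{-1}\lambda_\sigma$ on $\Sigma\times K$ is invariant under the skew product. By Lemma~\ref{omega} it equals a constant $\lambda$ almost everywhere. Then $\lambda_\sigma=k\lambda$ for almost all $(\sigma,k)$. Hence $\lambda$ is $K$-invariant and $\lambda_\sigma=\lambda$.
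\end{proof}

\begin{rema}\label{rem:finite}
The proof shows that $m_G$ and $\bm$ are finite exactly when $\ell\circ\kappa$ is integrable, that is, when $\sum_{s\in\mathcal S}|s|e^{-\omega|s|}<\infty$. This holds for cocompact actions. Indeed, by Lemma~\ref{marker}(\ref{k:neck}) and \cite[\S3.3]{Cou}, each pair in $\mathcal G$ is joined by a gradient line along which its Gromov product vanishes. So each vector in $\mathcal G\times\R$ has a translate with $\gro{c^-}{c^+}o\le R$ and $|t|\le R$, for a fixed $R$. These conditions define a set of finite $m$-measure.
\end{rema}

\subsection{The Kolmogorov property}
The map $(\sigma,k)\mapsto Lk$ descends to a $\hK$-equivariant map $\Omega\to\mathcal Z$. Let $\mathfrak Z$ be the $\sigma$-algebra that it generates. Let $\mathfrak F_0$ be generated by the coordinates $(\xi,k)$ on the fundamental domain, and put $\mathfrak F_t=\phi_t^{-1}\mathfrak F_0$. Since $\kappa(\sigma)$ only depends on $\xi$, a Borel set lies in $\mathfrak F_t$ exactly when the indicator of its preimage in $\Sigma\times\hK$ only depends on $(\xi,k)$ in the region $\ell(k)\ge-t$. For a closed subgroup $M\subset K$, a superscript $M$ denotes the subalgebra of $M$-invariant sets.

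\begin{prop}\label{kolmo}
The flow $\Omega/M$ is Kolmogorov over $\mathcal Z_M=\hK/LM$.
\end{prop}

\begin{proof}
The algebras $\mathfrak F_t$ decrease with $t$, and $\bm$ is $\sigma$-finite on $\mathfrak F_0^K$. Flowing backwards reveals more and more letters of the past. So the $\mathfrak F_t$ separate points and generate the Borel $\sigma$-algebra. A set lying in every $\mathfrak F_t$ gives a $\widehat T$-invariant function of $(\xi,k)$ on all of $\Sigma\times\hK$. By Proposition~\ref{tail}, $\bigcap_t\mathfrak F_t=\mathfrak Z$ modulo null sets. The group $M$ preserves each of these algebras. Averaging over $M$ gives the same statements for $\mathfrak F_t^M$ and $\mathfrak Z^M$.
\end{proof}

\begin{prop}\label{horo}
There is an isomorphism, commuting with translations, between the bounded invariant functions of the horospherical action and $L^\infty(\R/P)$.
\end{prop}

\begin{proof}
Suppose that $c$ and $gc$ lie in $A^+$ and have infinite futures, with prefixes $w_n$ and $w_n'$. By (\ref{eq:exhaust}), the pair $(o,gc)$ crosses $gw_n\mk$ for all large $n$. It also crosses $w_1'\mk$. The markers that it crosses before $w'_1\mk$ are crossed by $(o,w_1'o)$, so they are finite in number. Hence $gw_n\mk=w'_{n'}\mk$ for some $n,n'$, that is, $g\in w'_{n'}Nw_n^{-1}$.

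The set $GA^+$ is conull. It follows that restriction to $A^+\times\R$ identifies invariant functions with the functions on $\Sigma^+\times\R$ invariant under all the maps $(\xi,t)\mapsto(w\xi,t+\beta(w,\xi))$. By (\ref{eq:cohom}) we may replace $\beta$ by $\ell\circ\kappa$. We conclude by applying Proposition~\ref{tail} to $K$-invariant functions.
\end{proof}

\subsection{The Bernoulli property}
Let $\phi$ be an ergodic automorphism of finite entropy of a standard probability space, and let $\mathfrak Z'$ be a factor. We say that $\mathfrak Z'$ \emph{splits} in a larger factor if the latter is generated by $\mathfrak Z'$ and an independent Bernoulli factor.

Given a finite valued function $Q$, write $\bar d_n^{\,Q}$ for the Ornstein distance between the laws of $(Q\circ\phi^i)_{1\le i\le n}$ under two measures. This is the infimum, over all couplings, of the expected proportion of indices at which the two names differ. We use the following results.
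\begin{enumerate}
\item[(T)] Let $\mathfrak A$ be generated by $\mathfrak Z'$ and the $Q\circ\phi^i$, $i\le0$. Suppose that the mean $\bar d_n^{\,Q}$-distance between the conditional measures given $\mathfrak A$ and given $\mathfrak Z'$ tends to zero. Then $\mathfrak Z'$ splits in the factor generated by $\mathfrak Z'$ and $Q$. Moreover, if $\mathfrak Z'$ splits in each of an increasing sequence of factors, it splits in the factor that they generate. These results are due to Thouvenot \cite{Tho1,Tho2}; see also \cite{Kie} and \cite[Part~II]{Aus}.
\item[(F)] If a factor of a flow of finite entropy splits for an ergodic time-$t_0$ map, then the flow is the product of this factor and a Bernoulli flow. This is due to Fieldsteel \cite{Fie}.
\end{enumerate}

\begin{prop}\label{bern}
If $\bm$ is finite, then $\Omega/M$ is isomorphic to the product of $\mathcal Z_M$ and the Bernoulli flow of entropy $\omega$.
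\end{prop}

\begin{proof}
Normalize $\bm$. By (\ref{eq:gibbs}) and (\ref{eq:roof}), the first letter has finite entropy, and the entropy of $T$ is $\omega\int\ell\circ\kappa\,d\bp$. Isometric extensions preserve entropy. By Abramov's formula, $\Omega/M$ has entropy $\omega$, while $\mathcal Z_M$ has entropy zero. Fix $t_0>0$ such that $\phi=\phi_{t_0}$ is ergodic on $\Omega$. By (F) and Ornstein's isomorphism theorem for flows \cite{Orn}, it suffices to prove that $\mathfrak Z^M$ splits in $\Omega/M$ for $\phi$.

\emph{The past.} Use the coordinate $k^-=b(\sigma)k$ on $\Sigma\times\hK$. By (\ref{eq:b}), the map $\widehat T^{-1}$ multiplies $k^-$ on the left by $\kappa^-(T^{-1}\sigma)$, which only depends on $\eta$. Let $\mathfrak P$ be generated by $(\eta,k^-)$ on the fundamental domain $\{-\ell(\kappa^-(T^{-1}\sigma))<\ell(k^-)\le0\}$. As for $\mathfrak F_t$, the algebras $\phi_t^{-1}\mathfrak P$ are $K$-invariant and generate all Borel sets, but they increase with $t$. They contain $\mathfrak Z$, because $b$ takes values in $L$.

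Let $Q$ be a finite valued $\mathfrak P^M$-measurable function. For $\bv\in\Omega$, let $\bm_\bv$ and $\bm'_\bv$ be the conditional measures given $\mathfrak P$ and given $\mathfrak Z$. We claim that
\begin{equation}\label{eq:vwb}
\int\bar d_n^{\,Q}(\bm_\bv,\bm'_\bv)\,d\bm(\bv)\longrightarrow0 .
\end{equation}
This claim implies the proposition. Indeed, $Q$ is $M$-invariant, so the law of its names under $\bm'_\bv$ is their conditional law given $\mathfrak Z^M$. The algebra $\mathfrak A$ of (T), with $\mathfrak Z'=\mathfrak Z^M$, lies in $\mathfrak P$. By convexity of $\bar d_n^{\,Q}$, the hypothesis of (T) holds. It remains to let $Q$ run over a refining sequence that generates $\mathfrak P^M$.

\emph{Smoothing.} Fix $\epsilon>0$. Choose $t_1$ and an $\mathfrak F_{-t_1}$-measurable function $Q'$, with the same finite target as $Q$, such that $\bm\{Q\ne Q'\}<\epsilon$. Choose an absolutely continuous, compactly supported probability measure $\chi$ on $\hK$ such that $\bm\{\bv:Q(\bv a)\ne Q(\bv)\}<\epsilon$ for all $a\in\supp\chi$.

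Couple a measure with its convolution by $\chi$ through $\bv\mapsto\bv a$. The action of $\hK$ commutes with $\phi$, and both families of conditional measures average to $\bm$. So, on average, the $Q$-names under $\bm_\bv$ are within Ornstein distance $2\epsilon$ of the $Q'$-names under $\bm_\bv*\chi$. The same holds for $\bm'_\bv$. Therefore
\[
\int\bar d_n^{\,Q}(\bm_\bv,\bm'_\bv)\,d\bm\le4\epsilon+\int\bar d_n^{\,Q'}(\bm_\bv*\chi,\bm'_\bv*\chi)\,d\bm .
\]

\emph{Coupling.} The measure $\bm'_\bv*\chi$ is absolutely continuous with respect to $\bm$, since $\hK$ preserves $\bm$ and acts transitively on $\mathcal Z$. Under $\bm_\bv$, the coordinates $\eta$ and $k^-$ are fixed, and the law of $\xi$ is absolutely continuous with respect to $\bp^+$ by Proposition~\ref{gibbs}. After convolution, $k=b(\eta,\xi)^{-1}k^-a$ with $a$ distributed according to $\chi$. Hence $\ell(k)$ is bounded, and the law of $(\xi,k)$ is absolutely continuous with respect to the product of $\bp^+$ and the Haar measure. So $\bm_\bv*\chi$ is absolutely continuous with respect to $\bm$ on $\mathfrak F_t$, for all large $t$.

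The two smoothed measures agree on $\mathfrak Z$, because $\bm_\bv$ and $\bm'_\bv$ live on the same fiber over $\mathcal Z$. By Proposition~\ref{kolmo} and the reverse martingale theorem, their densities on $\mathfrak F_t$ have the same limit in $L^1(\bm)$ as $t\to\infty$. Thus their total variation distance on $\mathfrak F_t$ tends to zero. The function $Q'\circ\phi^i$ is $\mathfrak F_t$-measurable as soon as $it_0\ge t+t_1$. It follows that $\bar d_n^{\,Q'}(\bm_\bv*\chi,\bm'_\bv*\chi)\to0$ for almost every $\bv$. By dominated convergence, this proves (\ref{eq:vwb}).
\end{proof}

\subsection{The period}
Recall that $P$ is the closed group generated by the numbers $\ell(\rho(w))$. We will use that $\ell(ek)=\ell(eke)$ for every kernel $k$. Also $\ell(gz)=\ell(g)$ for $g\in G$ and $z\in N$, because $N$ is finite and normal.

\begin{lemm}\label{sync}
Suppose that $P=r\Z$, and let $u$ be an $(r/10)$-word. If the word $w$ contains $u$, then $\ell(w)\in P$.
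\end{lemm}

\begin{proof}
Up to conjugation, $w$ begins with $u$. For $n\ge2$ write $w^n=uw'$. Then $n\ell(w)$ is $(r/10)$-close to $t_u+\ell(ek_{w'})=t_u+\ell(\rho(w'))$. Moreover $t_u$ is $(r/10)$-close to $\ell(\rho(u))$. So all the numbers $n\ell(w)$, $n\ge2$, lie within $r/5$ of $r\Z$. This forces $\ell(w)\in r\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}(\ref{p:series})]
Let $P'$ be a closed subgroup that does not contain $P$. Choose a word $v$ and $\epsilon>0$ such that $\ell(\rho(v))$ is at distance more than $4\epsilon$ from $P'$. Let $u$ be an $\epsilon$-word. For every word $w$, the number $\ell(uwu)$ is $2\epsilon$-close to $\ell(\rho(w))+2t_u$. Similarly $\ell(uwuv)$ is $2\epsilon$-close to $\ell(\rho(w))+\ell(\rho(v))+2t_u$. So one of these two lengths is not in $P'$. By Proposition~\ref{gibbs} we have $\sum_we^{-\omega|w|}=\infty$. Hence the series associated with $P'$ diverges.

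It remains to show that the series converges for $P$ itself. We may assume that $P=r\Z$. Let $u$ be as in Lemma~\ref{sync}. By Lemma~\ref{glue}(\ref{g:finite}), every $g\in G$ has the form $g_1wg_2$, where $w$ is a word and $g_1,g_2$ lie in a fixed finite set. So it is enough to prove, for each $g_0\in G$, that the sum of $e^{-\omega|w|}$ over the words with $\ell(wg_0)\notin P$ is finite.

Write a word with $n\ge9$ letters as $w=v'w''v$, where $v$ and $v'$ have $\lfloor n/3\rfloor$ letters. Then $wg_0$ is conjugate to $w''(vg_0v')$. By Lemma~\ref{sync}, $\ell(wg_0)\in P$ unless $w''$ avoids $u$ or $vg_0v'\notin\Gamma$. By (\ref{eq:add}) and Proposition~\ref{gibbs}, the first event has total weight exponentially small in $n$. In the second, Lemma~\ref{glue}(\ref{g:prefix}) says that $v$ determines all but the last two letters of $v'$, or that $v'$ determines all but the first two letters of $v$. A word with $j$ letters has weight at most $e^{-7\theta\omega j}$ by (\ref{eq:add}). So this event also has exponentially small weight. We conclude by summing over $n$.
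\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}(\ref{p:power})]
Again we may assume that $P=r\Z$. Take $u$ as in Lemma~\ref{sync} and $v,v'$ as in Lemma~\ref{glue}(\ref{g:power}). For all large $n$, the element $f_n=uvf^nv'$ lies in $\Gamma$, and $\ell(f_n)\in P$.

Let $D$ be a closed ball centered at $o$ that contains $(uv)^{-1}B$ and $v'B$. Consider on $D\times D$ the kernels $j_n(x,y)=d(x,f^ny)-n\ell(f)$. If $D$ is large enough, property (P3) for the element $f$ provides $n_0$ such that $j_nj_{n'}=j_{n+n'}$ for all $n,n'\ge n_0$. Then $\ell(j_n)=0$ for $n\ge n_0$, so the sequence $(j_n)$ is bounded, hence relatively compact. Thus there are $n_1\ge n_0$ and $i\ge1$ with $\|j_{n_1+i}-j_{n_1}\|<r/2$. Multiplying by $j_{n-n_1}$, we get $\|j_{n+i}-j_n\|<r/2$ for all large $n$.

Since $k_{f_n}(x,y)=j_n((uv)^{-1}x,v'y)+n\ell(f)$, it follows that
\[
|\ell(f_{n+i})-\ell(f_n)-i\ell(f)|<r/2\qquad\text{and}\qquad\ell(f_n)=n\ell(f)+O(1).
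\]
The difference $\ell(f_{n+i})-\ell(f_n)$ lies in $r\Z$. By the first estimate it is eventually constant, and by the second this constant is $i\ell(f)$. So $\ell(f^i)\in P$. If $(j_n)$ converges pointwise, it converges uniformly, and we may take $i=1$.
\end{proof}

The next example completes the proof of Theorem~\ref{period}.

\begin{exam}
Let $G$ be the free group on $h_1,h_2,\dots$. Take one ray $R_g=[0,\infty)$ for each $g\in G$, and let $o$ be the origin of $R_1$. For $1\le i\le n$, join the points with coordinate $2^n$ of $R_g$ and $R_{gh_n^i}$ by an edge of length one. The result is a locally finite graph $X$ with a proper action of $G$. It is a tree-like union of \emph{pieces}, glued at cut vertices. These pieces are the rays and the copies of the Cayley graph of $\langle h_n\rangle$ for the generators $h_n,\dots,h_n^n$. Hence $h_n$ is contracting and $\ell(h_n)=1/n$.

\emph{The action is divergent.} A reduced product $g=h_{n_1}^{i_1}\cdots h_{n_k}^{i_k}$ has
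\[
|g|=2^{n_1}+\sum_{j\le k}\lceil|i_j|/n_j\rceil+\sum_{j<k}|2^{n_j}-2^{n_{j+1}}|+2^{n_k}.
\]
In the Poincar\'e series at $s>0$, a syllable of index $n$ and the passage to the next index contribute at most
\[
\frac{2n}{e^s-1}\cdot\frac{2e^{-s2^{n-1}}}{1-e^{-s}}.
\]
This is less than $1/2$ for all $n$ if $s$ is large, so the critical exponent of $G$ is finite. For any $s>0$ it is less than $1/2$ for large $n$. So the critical exponent of $G_j=\langle h_n:n\ge j\rangle$ tends to zero as $j\to\infty$.

A geodesic that avoids the $2^j$-neighborhood of $Go$ only visits rays indexed by a single coset of $G_j$. So the elements realized by such excursions lie in finitely many sets $g_1G_jg_2$. For large $j$ they have smaller growth rate than $G$. In other words the action is statistically convex-cocompact. By \cite[Theorem~B]{YanSCC} it has purely exponential growth, so the Poincar\'e series diverges at the critical exponent. A conformal density is provided by Patterson's construction \cite{CouPS}.

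\emph{The period.} A geodesic ray either crosses infinitely many pieces or ends in one of them. Each piece is a ray or a quasi-line. So, outside countably many classes, every point of $\partial X$ is the Busemann cocycle of a ray crossing infinitely many pieces. Such a cocycle is integer valued on vertices, and two different ones are inequivalent. Since classes are null, $\beta(g,c)=c(g^{-1}o,o)\in\Z$ almost everywhere. The function $e^{2\pi it}$ is then invariant under the horospherical action, and $P\subset\Z$ by Proposition~\ref{horo}.
\end{exam}

\subsection{The Hopf-Tsuji-Sullivan dichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
Dissipativity in the convergent case and conservativity in the divergent case are proved in \cite{Cou}. In the divergent case, $\Omega$ is an ergodic $K$-extension of the reduced flow by Lemma~\ref{omega}. Statements (\ref{m:K}), (\ref{m:B}) and (\ref{m:P}) are Propositions~\ref{kolmo}, \ref{bern} and~\ref{horo}, together with Remark~\ref{rem:finite} and the identification $\hK/LK=\R/P$.

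We prove (\ref{m:dec}). The measure $\lambda$ of Proposition~\ref{model} is an average of the invariant measures on the orbits $Ky\cong K/M$, where $M$ is the stabilizer of $y$. The suspension over $\Sigma\times K/M$ is $\Omega/M$, which is ergodic. So the fibers of $\Theta$ are the ergodic components.

If the full flow is ergodic, every $G$-invariant set of pairs with positive measure is conull. So $G$ is topologically transitive on $\supp\nu_o\times\supp\nu_o$. Conversely, suppose that $\Theta$ is not essentially constant. Then two disjoint open subsets of $\mathcal H/K$ have preimages of positive measure. By continuity, these preimages are $U_1\cap\mathcal G$ and $U_2\cap\mathcal G$, for non-empty open subsets $U_1,U_2$ of $\supp\nu_o\times\supp\nu_o$. For every $g\in G$, the open set $gU_1\cap U_2$ misses the conull set $\mathcal G$, so it is empty. Hence the action is not topologically transitive.

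We prove (\ref{m:iso}). Let $\Psi$ be an equivariant map as in the statement. Its restriction to $\mathcal R$ is a function of the code, with $\Psi(\sigma)=s_1\Psi(T\sigma)$. Let $\delta_n$ be the expectation of $\min\{1,d(\Psi(\sigma),\Psi(\sigma'))\}$, where $\sigma,\sigma'$ have law $\bp$, share the letters $(s_i)_{i>n}$, and are conditionally independent given these letters. For $n\le0$ the two sequences have the same letter $s_1$, which acts by an isometry. So $\delta_n=\delta_{n-1}$ by stationarity. On the other hand $\delta_n\to0$ as $n\to-\infty$, by martingale convergence. Hence $\delta_0=0$, that is, $\Psi$ only depends on the future.

Symmetrically, $\Psi$ only depends on the past. As $\bp$ is equivalent to a product measure, $\Psi$ is constant on $\mathcal R$. Its value is fixed by $\mathcal S$ and $N$, hence by $G$ according to Lemma~\ref{glue}(\ref{g:finite}). So $\Psi$ is constant on the conull set $G\mathcal R$.
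\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGW} M.~Akian, S.~Gaubert and C.~Walsh, The max-plus Martin boundary, \emph{Doc. Math.} 14 (2009).
\bibitem{Aus} T.~Austin, Measure concentration and the weak Pinsker property, \emph{Publ. Math. IH\'ES} 128 (2018).
\bibitem{Bab} M.~Babillot, On the mixing property for hyperbolic systems, \emph{Israel J. Math.} 129 (2002).
\bibitem{BF} U.~Bader and A.~Furman, Some ergodic properties of metrics on hyperbolic groups, arXiv:1707.02020.
\bibitem{BJM} J.~Berglund, H.~Junghenn and P.~Milnes, \emph{Analysis on semigroups}, Wiley, 1989.
\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} 65 (2019).
\bibitem{Bow} L.~Bowen, The type and stable type of the boundary of a Gromov hyperbolic group, \emph{Geom. Dedicata} 172 (2014).
\bibitem{CT} B.~Call and D.~Thompson, Equilibrium states for self-products of flows and the mixing properties of rank 1 geodesic flows, \emph{J. Lond. Math. Soc.} 105 (2022).
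\bibitem{CK} I.~Choi and D.~M.~Kim, Invariant measures on the space of measured laminations for subgroups of mapping class group, arXiv:2510.23256.
\bibitem{CouPS} R.~Coulon, Patterson-Sullivan theory for groups with a strongly contracting element, \emph{Ergodic Theory Dynam. Systems} 44 (2024).
\bibitem{Cou} R.~Coulon, Ergodicity of the geodesic flow for groups with a contracting element, arXiv:2303.01390.
\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{Fie} A.~Fieldsteel, The relative isomorphism theorem for Bernoulli flows, \emph{Israel J. Math.} 40 (1981).
\bibitem{Fur} H.~Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).
\bibitem{Kai} V.~Kaimanovich, Ergodicity of harmonic invariant measures for the geodesic flow on hyperbolic spaces, \emph{J. Reine Angew. Math.} 455 (1994).
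\bibitem{Kie} J.~Kieffer, A simple development of the Thouvenot relative isomorphism theory, \emph{Ann. Probab.} 12 (1984).
\bibitem{LLS} F.~Ledrappier, Y.~Lima and O.~Sarig, Ergodic properties of equilibrium measures for smooth three dimensional flows, \emph{Comment. Math. Helv.} 91 (2016).
\bibitem{Lin} G.~Link, Hopf-Tsuji-Sullivan dichotomy for quotients of Hadamard spaces with a rank one isometry, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).
\bibitem{Mai} J.~Mairesse, Products of irreducible random matrices in the (max,+) algebra, \emph{Adv. in Appl. Probab.} 29 (1997).
\bibitem{Orn} D.~Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.
\bibitem{OW} D.~Ornstein and B.~Weiss, Geodesic flows are Bernoullian, \emph{Israel J. Math.} 14 (1973).
\bibitem{Rat} M.~Ratner, Anosov flows with Gibbs measures are also Bernoullian, \emph{Israel J. Math.} 17 (1974).
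\bibitem{Ric} R.~Ricks, Flat strips, Bowen-Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
\bibitem{Rob} T.~Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, \emph{M\'em. Soc. Math. Fr.} 95 (2003).
\bibitem{Ros} M.~Rosenblatt, \emph{Markov processes. Structure and asymptotic behavior}, Springer, 1971.
\bibitem{Sch} K.~Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan, 1977.
\bibitem{Tho1} J.-P.~Thouvenot, Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli, \emph{Israel J. Math.} 21 (1975).
\bibitem{Tho2} J.-P.~Thouvenot, Remarques sur les syst\`emes dynamiques donn\'es avec plusieurs facteurs, \emph{Israel J. Math.} 21 (1975).
\bibitem{YanGT} W.~Yang, Growth tightness for groups with contracting elements, \emph{Math. Proc. Cambridge Philos. Soc.} 157 (2014).
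\bibitem{YanSCC} W.~Yang, Statistically convex-cocompact actions of groups with contracting elements, \emph{Int. Math. Res. Not.} (2019).
\bibitem{YanCD} W.~Yang, Conformal dynamics at infinity for groups with contracting elements, arXiv:2208.04861.
\end{thebibliography}

\end{document}
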